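\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjMJ}{The Matching-Jack conjecture}
\newtheorem*{conjb}{The $b$-conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathsf h}
\newcommand{\ar}{\mathsf a}
\newcommand{\lgg}{\mathsf l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hX}{\widehat X}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}

\title[Positivity for hyperbolic triples]{Positivity in the Matching-Jack conjecture and the $b$-conjecture for hyperbolic triples}
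\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden and Jackson conjectured that two families of coefficients, built from Jack polynomials and indexed by three partitions of $n$, are polynomials in $b$ with non-negative integer coefficients. Integrality is known for both families. We prove positivity in a large range.

Call a triple of partitions hyperbolic if the reciprocals of its three smallest parts, one from each partition, add up to less than $1$. We prove the $b$-conjecture for all but finitely many hyperbolic triples, and for large triples that become hyperbolic after erasing $o(n^{2/3})$ parts. In particular it holds for almost all triples of partitions. We deduce the Matching-Jack conjecture for every hyperbolic triple in which one partition has all its parts above an absolute constant.

The proof locates the complex zeros of the polynomials. Its main tool is a Fomin--Lulov bound for Jack characters at complex values of the parameter.
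\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two conjectures of Goulden and Jackson}
Let $J^{(\alpha)}_\xi$ be the Jack polynomials, with squared norms $j_\xi^{(\alpha)}$, and put $b=\alpha-1$. Given three families $\mathbf p,\mathbf q,\mathbf r$ of power sums, Goulden and Jackson \cite{GJ96} considered the series
\[
\tau_b(t,\mathbf p,\mathbf q,\mathbf r)=\sum_\xi t^{|\xi|}\,\frac{J^{(\alpha)}_\xi(\mathbf p)J^{(\alpha)}_\xi(\mathbf q)J^{(\alpha)}_\xi(\mathbf r)}{j_\xi^{(\alpha)}}
\]
and the coefficients defined by
\begin{align*}
\tau_b&=1+\sum_{n\ge1}t^n\sum_{\lambda,\mu,\nu\vdash n}\frac{c^\lambda_{\mu,\nu}}{z_\lambda\alpha^{\ell(\lambda)}}\,p_\lambda q_\mu r_\nu,\\
\alpha\, t\partial_t\log\tau_b&=\sum_{n\ge1}t^n\sum_{\lambda,\mu,\nu\vdash n}h^\lambda_{\mu,\nu}\,p_\lambda q_\mu r_\nu .
\end{align*}
At $b=0$ and $b=1$, the first family counts matchings. The second counts rooted bipartite maps, on orientable and on arbitrary surfaces respectively. These maps have Euler genus
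\[
g:=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]

\begin{conjMJ}[\cite{GJ96}]
For all $\lambda,\mu,\nu\vdash n$, one has $c^\lambda_{\mu,\nu}\in\mathbb N[b]$.
\end{conjMJ}
\begin{conjb}[\cite{GJ96}]
For all $\lambda,\mu,\nu\vdash n$, one has $h^\lambda_{\mu,\nu}\in\mathbb N[b]$.
\end{conjb}

\subsection{Former results and main theorem}
Polynomiality is due to Do\l{}\k{e}ga and F\'eray \cite{DF16,DF17}. Integrality was proved by Ben Dali for the first family, and recently by Mozgovoy for the second. We use these results in the following form.

\begin{thm}\label{thm known}
Let $\lambda,\mu,\nu\vdash n\geq1$.
\begin{enumerate}
\item \cite[Theorem 1.2]{DF17} $h^\lambda_{\mu,\nu}$ is a polynomial in $b$ of degree at most $g$. It is zero if $g<0$.
\item \cite{BD23} $c^\lambda_{\mu,\nu}\in\mathbb Z[b]$.
\item \cite[Theorems 3.9 and 3.10]{Moz26} $h^\lambda_{\mu,\nu}\in\mathbb Z[b]$.
\end{enumerate}
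\end{thm}

What remains is positivity. It is known for the sums over all $\nu$ of a given length \cite{CD22,BD22}, and therefore for individual coefficients when one partition has a single part. Thibon \cite{Thi26} obtained it when one partition is a hook, provided that $g\le4$ or that the hook has first part at most $9$. To our knowledge, in every family of triples settled so far, either the genus is bounded or one partition has a single part.

\begin{defi}\label{def defect}
Let $k_1,k_2,k_3$ be positive integers with $\frac1{k_1}+\frac1{k_2}+\frac1{k_3}<1$. Call \emph{small} the parts of $\lambda$ less than $k_1$, the parts of $\mu$ less than $k_2$ and the parts of $\nu$ less than $k_3$. The \emph{defect} $L=L(\lambda,\mu,\nu)$ is the least possible total number of small parts, over all choices of $(k_1,k_2,k_3)$. The triple is \emph{hyperbolic} if $L=0$.
\end{defi}

It is enough to let $(k_1,k_2,k_3)$ run over the permutations of $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$, and we always do so. Then $\sum_i 1/k_i\le\sigma:=41/42$.

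\begin{thm}[Main result]\label{thm main}
There is an absolute constant $C_0$ with the following property. If $\lambda,\mu,\nu\vdash n$ and $n\ge C_0(1+L)^{3/2}$, then
\[
h^\lambda_{\mu,\nu}=\sum_{0\le i\le g/2}a_i\,(1+b)^i\,b^{g-2i},
\]
where $g>0$ and every $a_i$ is a positive integer. Moreover, every zero of this polynomial with $\Re\alpha\ge0$ lies on the circle $|\alpha|=1$.
\end{thm}

The basis $(1+b)^ib^{g-2i}$ goes back to La Croix \cite{LC09}. Positivity in this basis is the refined $b$-conjecture of \cite{Moz26}. For the coefficients studied in \cite{BD23}, we obtain the following.

\begin{thm}\label{thm MJ}
If all parts of one of the partitions $\lambda,\mu,\nu$ are at least $C_0(1+L)^{3/2}$, then $c^\lambda_{\mu,\nu}\in\mathbb N[b]$.
\end{thm}

For instance, take $C_0\ge7$. The Matching-Jack conjecture then holds whenever the parts of $\lambda$, $\mu$, $\nu$ are at least $C_0$, $2$, $3$ respectively, with no other condition on the three partitions. Theorem \ref{thm main} also gives the $b$-conjecture for all but a proportion $O(e^{-\eps n^{1/6}})$ of the triples of partitions of $n$, for some $\eps>0$ (Corollary \ref{cor almost}).

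We do not prove either conjecture in full. Our hypothesis forces $g\geq n/42-L$, and the method says nothing about small genus. We have not computed $C_0$.

\subsection{Bounds for Jack characters}
Fomin and Lulov \cite{FL95} showed that an irreducible character of $\mathfrak S_n$, at a permutation whose cycles all have length $k$, is at most about the $k$-th root of its dimension. Liebeck and Shalev \cite{LS04} used this to count homomorphisms from Fuchsian groups to $\mathfrak S_n$; in their count only the trivial and sign characters matter. At $b=0$ our strategy is theirs, and this is where the hyperbolic condition comes from.

We need such a bound for Jack characters at complex $\alpha$, where the usual Murnaghan--Nakayama rule is not available. It is Theorem \ref{thm FL}. Dominance of the one-row and one-column terms is also used in \cite{ALR26}, for $b$-Hurwitz numbers of fixed degree with many branch points. Zeros on the unit circle were observed for moments of the Gaussian $\beta$-ensemble in \cite{WF14}.

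\subsection{Steps of the proof}
We expand $\log\tau_b$ as a sum over tuples of Young diagrams, and regard each term as a function of $\theta=1/\alpha$.
\begin{itemize}
\item Tuples containing no very long row or column contribute an exponentially small amount.
\item Tuples containing a very long row add up to a function $M(\theta)$ that has no zeros and satisfies $\log|M|=o(n)$. Long columns give $(-\theta)^gM(1/\theta)$.
\item The first of these two functions dominates inside the unit disc. This locates the zeros of $h^\lambda_{\mu,\nu}$, and their location forces the signs of the $a_i$.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec prelim} fixes notation and states the two estimates above, Theorems \ref{thm far} and \ref{thm row}. Section \ref{sec proof} derives the main result from them. Section \ref{sec char} proves the character bound and Theorem \ref{thm far}. Section \ref{sec row} proves Theorem \ref{thm row}. Section \ref{sec conseq} contains Theorem \ref{thm MJ} and other consequences.

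\section{Preliminaries}\label{sec prelim}

\subsection{Some notation}
Our references for Jack polynomials are \cite{Sta89} and \cite[Chapter VI]{Mac95}. We put
\[
\theta=1/\alpha,\qquad \Sigma=\{\theta\ne0:\ |\arg\theta|\le2\pi/3\}.
\]
For $\theta\in\Sigma$ and $x,y\ge0$ one has $|x+\theta y|\ge(x+|\theta|y)/2$. A box $\square=(i,j)$ of a diagram $\xi$ has arm $\ar$, leg $\lgg$ and content $c(\square)=(j-1)-\theta(i-1)$. Set
\[
u_\xi=\prod_{\square\in\xi}(\ar+1+\theta\lgg),\qquad v_\xi=\prod_{\square\in\xi}(\ar+\theta+\theta\lgg),\qquad H_\xi=(u_\xi v_\xi)^{1/2}.
\]
Square roots are continued analytically from $\theta>0$.

We write $\langle\cdot,\cdot\rangle$ for the Hall product, so that $\langle p_\lambda,p_\mu\rangle=z_\lambda\delta_{\lambda\mu}$. The adjoint of multiplication by $f$ is $f^\perp$; thus $p_r^\perp=r\partial/\partial p_r$. The complete symmetric functions are $\hh_m$, and $\hh=\sum_m\hh_m$.

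Let $(X_\xi)$ be the basis Hall-dual to the monic Jack basis $(P_\xi)$. It is obtained from Macdonald's $(Q_\xi)$ by $p_r\mapsto\alpha p_r$. In particular $X_{[m]}=\hh_m$ and $u_\xi X_\xi=\theta^{|\xi|}J_\xi^{(\alpha)}(\alpha\mathbf p)$. Define
\[
\hX_\xi=(u_\xi/v_\xi)^{1/2}X_\xi,\qquad \chi_\xi(\mu)=\langle\hX_\xi,p_\mu\rangle .
\]
At $\theta=1$ these are the irreducible characters of the symmetric groups. For $\xi,\mu\vdash n$ we use three standard facts.
\begin{itemize}
\item The matrix $U_{\xi\mu}=\theta^{\ell(\mu)/2}z_\mu^{-1/2}\chi_\xi(\mu)$ is orthogonal.
\item Duality gives
\begin{equation}\label{eq dual}
\chi_{\xi'}(\mu;1/\theta)=(-1)^{n-\ell(\mu)}\theta^{\ell(\mu)}\chi_\xi(\mu;\theta),\qquad H_{\xi'}(1/\theta)=\theta^{-n}H_\xi(\theta).
\end{equation}
\item $H_\xi\chi_\xi(\mu)$ is a polynomial in $\theta$ of degree at most $n$. This follows from the polynomiality of $J^{(\alpha)}_\xi$ in $\alpha$ \cite{KS97} and from duality.
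\end{itemize}

We also use \emph{Bernstein's inequality}. If a polynomial of degree at most $d$ is bounded by $1$ on a real segment $I$, then it is bounded by $e^{dG_I(z)}$ at $z\in\mathbb C$. Here $G_I$ is the Green function of $\mathbb C\setminus I$ with pole at infinity.

Finally, there are $e^{O(\sqrt n)}$ partitions of size at most $n$, and for any set of at most $n$ pairs of positive integers,
\begin{equation}\label{eq harmonic}
\sum_{(i,j)}\frac1{i+j}=O(\sqrt n).
\end{equation}

\subsection{Expansion of the logarithm}\label{ssec log}
Write $f^{\otimes3}=f(\mathbf p)f(\mathbf q)f(\mathbf r)$ and $w_\xi=u_\xi^2/v_\xi$. Since $j^{(\alpha)}_\xi=\alpha^{2|\xi|}u_\xi v_\xi$, we have
\[
Z:=\tau_b(\theta t,\alpha\mathbf p,\alpha\mathbf q,\alpha\mathbf r)=\sum_\xi t^{|\xi|}w_\xi X_\xi^{\otimes3}=\sum_\xi t^{|\xi|}H_\xi\hX_\xi^{\otimes3}.
\]
Let $V$ be the set of all parts of $\lambda,\mu,\nu$, equal parts being regarded as distinct. For $S\subset V$, let $\mm_S$ be the corresponding monomial in $\mathbf p,\mathbf q,\mathbf r$. Thus $\mm_V=p_\lambda q_\mu r_\nu$. We study
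\begin{equation}\label{eq F}
F(\theta):=\frac\theta{n!}\langle[t^n]\log Z,\mm_V\rangle=\frac{z_\lambda z_\mu z_\nu}{n\cdot n!}\,\theta^g\,h^\lambda_{\mu,\nu}.
\end{equation}
By Theorem \ref{thm known}(1), this is a polynomial in $\theta$ of degree at most $g$.

Expanding the logarithm gives $F=\sum_{\bxi}y(\bxi)$. The sum runs over tuples $\bxi=(\xi^1,\dots,\xi^r)$ of non-empty partitions of total size $n$, and
\[
y(\bxi)=\frac{(-1)^{r-1}}r\cdot\frac\theta{n!}\Big\langle\prod_iH_{\xi^i}\hX_{\xi^i}^{\otimes3},\ \mm_V\Big\rangle .
\]
The pairing $\langle\prod_i\hX_{\xi^i},p_\mu\rangle$ is the sum of $\prod_i\chi_{\xi^i}(\mu^i)$ over all ways of distributing the parts of $\mu$ into partitions $\mu^i\vdash|\xi^i|$. Hence \eqref{eq dual} gives
\begin{equation}\label{eq dualF}
y(\bxi;\theta)=(-\theta)^gy(\bxi';1/\theta),\qquad F(\theta)=(-\theta)^gF(1/\theta).
\end{equation}

If no constant $C_0$ works in Theorem \ref{thm main}, there is a sequence of counterexamples such that
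\begin{equation}\label{eq seq}
n\to\infty,\qquad L=o(n^{2/3}).
\end{equation}
So we fix a sequence of triples satisfying \eqref{eq seq}, and prove the conclusion for $n$ large. The notation $o(\cdot)$ refers to this sequence. After passing to a subsequence, $(k_1,k_2,k_3)$ is fixed. At most $\sigma n$ parts are not small, so for $n$ large $g\ge n/50$ and $|V|\le2n$.

\begin{thm}\label{thm far}
For every $\beta\in(0,1)$ there is $\eps_1>0$ with the following property. Let $\delta>0$, and let $n$ be large in terms of $\delta$. For $\theta\in\Sigma$ with $\delta\le|\theta|\le1$, the sum of $|y(\bxi)|$ over the tuples all of whose boxes $(i,j)$ satisfy
\[
\max(j,|\theta|i)\le(1-\beta)n
\]
is at most $e^{-\eps_1n}$.
\end{thm}

It is important that $\eps_1$ does not depend on $\delta$. Put $B=\lfloor\beta n\rfloor$. Let $F^{\rm row}$ be the sum of $y(\bxi)$ over the tuples containing a row of length at least $n-B$, and let
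\[
W(\theta)=\frac{\theta\,w_{[n]}}{n!}=\frac{n!}{(\theta+1)(\theta+2)\cdots(\theta+n-1)} .
\]

\begin{thm}\label{thm row}
There are absolute constants $\beta\in(0,\frac1{20})$ and $\eps_2>0$ such that the following holds for $n$ large. There are a polynomial $A(\theta)$ of degree $O(n)$ and an entire function $\Xi(\theta)$, positive on $[-2,2]$, such that uniformly for $|\theta|\le2$
\[
\log|\Xi|=o(n),\qquad|A-\Xi|\le e^{-\eps_2n},
\]
and such that $|F^{\rm row}/W-A|\le e^{-\eps_2n}$ for $\theta\in\Sigma$ with $|\theta|\le2$.
\end{thm}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

Here we assume Theorems \ref{thm far} and \ref{thm row}. Take $\beta$ from the latter, and put $\eps=\frac12\min(\eps_1,\eps_2)$ and $M=W\Xi$. For $|\theta|\le1/2$, and for $\theta\in\Sigma$ with $|\theta|\le2$, we have $\log|W|=O(\log n)$ and therefore $\log|M|=o(n)$.

For $n$ large, no tuple contains both a row and a column of length at least $n-B$. Tuples containing neither are covered by Theorem \ref{thm far}. If $|\theta|\le3/4$, so are the tuples containing such a column. Using \eqref{eq dualF} for the long columns, we obtain for each fixed $\delta>0$ and for $\theta\in\Sigma$
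\begin{align}
F(\theta)&=M(\theta)+O(e^{-\eps n})&&(\delta\le|\theta|\le3/4),\label{eq in}\\
F(\theta)&=M(\theta)+(-\theta)^gM(1/\theta)+O(e^{-\eps n})&&(1/2\le|\theta|\le1).\label{eq out}
\end{align}

\begin{lem}\label{lem zeros}
For $n$ large, $F(0)>0$ and $F$ has no zero with $\Re\theta\ge0$ and $|\theta|\ne1$. At $\theta=1$ it does not vanish if $g$ is even, and it has a simple zero if $g$ is odd.
\end{lem}

\begin{proof}
By \eqref{eq dualF}, the claim about $|\theta|\neq1$ needs to be checked only for $|\theta|<1$.

\emph{Near $0$.} The polynomial $F/W-A$ has degree $O(n)$. By \eqref{eq in} it is $O(e^{-\eps n/2})$ on $[\delta,1/2]$. The maximum of $G_{[\delta,1/2]}$ on the disc $|\theta|\le\delta$ tends to $0$ with $\delta$, while $\eps$ does not depend on $\delta$. So we can fix $\delta$ such that Bernstein's inequality gives $F/W-A=O(e^{-\eps n/4})$ on this disc. Together with \eqref{eq in}, this shows that $F/M\to1$ uniformly for $|\theta|\le3/4$, $\Re\theta\ge0$. In particular $F$ has no zero there, and $F(0)>0$.

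\emph{Near the circle.} Let $E(\theta)$ be the error term in \eqref{eq out}. It satisfies $E(\theta)=(-\theta)^gE(1/\theta)$. So for a small fixed $\delta'>0$ it is $O(e^{-\eps n/2})$ on
\[
\Omega=\{\theta\in\Sigma:\ 1/2\le|\theta|\le1+\delta'\}.
\]
Put $\widetilde M=M+E/2$. This function is real on the real axis, and
\begin{equation}\label{eq HB}
F(\theta)=\widetilde M(\theta)+(-\theta)^g\widetilde M(1/\theta).
\end{equation}
On $\Omega$, the harmonic function $\log|\widetilde M|$ is $o(n)$. Hence $\widetilde M'/\widetilde M=o(n)$ on compact subsets of the interior of $\Omega$.

Let $\Re\theta\ge0$ and $(1+\delta'/2)^{-1}\le|\theta|<1$. Integrating along the segment from $\theta$ to $1/\bar\theta$ gives
\[
\log\left|\frac{\widetilde M(1/\theta)}{\widetilde M(\theta)}\right|=\log\left|\frac{\widetilde M(1/\bar\theta)}{\widetilde M(\theta)}\right|=o(n)\log\frac1{|\theta|}<g\log\frac1{|\theta|}.
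\]
So the first term of \eqref{eq HB} is strictly larger in modulus than the second, and $F(\theta)\ne0$.

In the remaining range $3/4\le|\theta|\le(1+\delta'/2)^{-1}$, the last two terms of \eqref{eq out} are exponentially small, so again $F(\theta)\neq0$. Finally, \eqref{eq HB} gives $F(1)=2\widetilde M(1)\ne0$ for $g$ even. For $g$ odd it gives $F(1)=0$ and $F'(1)=2\widetilde M'(1)-g\widetilde M(1)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Regard $h=h^\lambda_{\mu,\nu}$ as a polynomial in $\alpha$. The statement about its zeros follows from Lemma \ref{lem zeros} and \eqref{eq F}, since $h(\alpha)=(-\alpha)^gh(1/\alpha)$ by \eqref{eq dualF}.

The polynomials of degree at most $g$ with this symmetry have the basis $\alpha^i(\alpha-1)^{g-2i}$, $0\le i\le g/2$. Write $h=\sum_ia_i\alpha^ib^{g-2i}$. The lowest term of the $i$-th basis element is $\pm\alpha^i$, so the $a_i$ are integers by Theorem \ref{thm known}(3). Also $a_0>0$, because $F(0)>0$.

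Let $d=\lfloor g/2\rfloor$ and $Q(x)=\sum_ia_ix^{d-i}$, so that $h=\alpha^db^{g-2d}Q(b^2/\alpha)$. Every root of $Q$ has the form $x=\alpha+\alpha^{-1}-2$, where $\alpha$ is a zero of $h$. By the last assertion of Lemma \ref{lem zeros}, $x\ne0$. If $|\alpha|=1$ then $x\in[-4,0)$. Otherwise $\Re\alpha<0$, and then $\Re x<-2$.

Thus all roots of the real polynomial $Q$ have negative real part. So $Q$ is $a_0$ times a product of linear and quadratic factors with positive coefficients, and every $a_i$ is positive.
\end{proof}

\section{Bounds for Jack characters}\label{sec char}

\subsection{Adding a first row}
Let $T_u=(\hh^u)^\perp=\exp(u\sum_rp_r^\perp/r)$. This is the substitution $p_r\mapsto p_r+u$. For an operator $O$, write $O(\kappa,\eta)=[X_\kappa]\,OX_\eta$, and let $O_d$ be the component of $O$ that lowers the degree by $d$. By the Pieri rule, $f^\perp(\kappa,\eta)=[P_\eta]fP_\kappa$ vanishes unless $\kappa\subset\eta$.

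For a function $\phi$, let $\cC[\phi]$ be the operator that multiplies $X_\eta$ by $\prod_{\square\in\eta}\phi(c(\square))$. Let $T_u^{[\phi]}=\cC[\phi]^{-1}T_u\,\cC[\phi]$. Explicitly, the entry $T_u(\kappa,\eta)$ gets multiplied by $\prod_{\square\in\eta/\kappa}\phi(c(\square))$; this makes sense even if $\phi$ has zeros. Define
\[
R_N=T_{-2\theta}\,T_\theta^{[f_N]},\qquad f_N(c)=\frac{N-c+2\theta-1}{N-c+\theta}.
\]

\begin{prop}\label{prop row}
Let $\xi=(N,\eta)$ be the partition obtained by adding to $\eta$ a first row of length $N\ge\eta_1$. Then $X_\xi$ is the component of degree $|\xi|$ of $\hh\cdot R_NX_\eta$.
\end{prop}

This is an inverse Pieri formula. At $\theta=1$ it is Bernstein's formula for Schur functions. Closely related formulas are in \cite{JJ92,LS06,Shi05,NoS12}. We give a proof of the operator form that we need.

\begin{proof}
Both sides are rational in $\theta$, so we may assume $\theta>0$. Let $\mathsf E=\sum_r p_rp_r^\perp$ be the degree operator. The Laplace--Beltrami operator
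\[
D=\frac\theta2\sum_{i,j}p_{i+j}p_i^\perp p_j^\perp+\frac12\sum_{i,j}p_ip_jp_{i+j}^\perp+\frac{1-\theta}2\sum_i(i-1)p_ip_i^\perp
\]
multiplies $X_\xi$ by the sum of the contents of $\xi$. Put $\widetilde D=D-\theta\mathsf E$. The eigenvalue of $D$ on $X_{(m,\eta)}$ is then the eigenvalue of $\binom m2+\widetilde D$ on $X_\eta$.

\emph{Step 1.} Put $\Gamma_m=\sum_d\hh_{m+d}(T_{-\theta})_d$. We claim that
\begin{equation}\label{eq Gamma}
D\,\Gamma_m=\Gamma_m\Big(\binom m2+\widetilde D\Big)+\theta(1-\theta)\sum_{r\ge1}r\,\Gamma_{m+r}\,p_r^\perp .
\end{equation}
The Leibniz rule, together with $p_i^\perp\hh_m=\hh_{m-i}$ and $\sum_ip_i\hh_{m-i}=m\hh_m$, gives the operator identity
\[
D\,\hh_m=\hh_m\Big(\binom m2+\widetilde D\Big)+\theta\sum_{r\ge1}\hh_{m+r}\Big((m+r)p_r^\perp-\sum_ip_ip_{i+r}^\perp\Big).
\]
Encode $\hh_{m+d}f$ by $z^df$. Then $D$ is induced by $\mathcal H=\binom\Theta2+\widetilde D+\theta(\Theta\mathsf A-\mathsf B)$, where
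\[
\Theta=m+z\partial_z,\qquad\mathsf A=\sum_rz^rp_r^\perp,\qquad\mathsf B=\sum_{r,i}z^rp_ip^\perp_{i+r}.
\]
Let $\mathsf A'=\sum_r rz^rp_r^\perp$ and $T=\sum_dz^d(T_{-\theta})_d$. The conjugation $O\mapsto T^{-1}OT$ sends $p_r$ to $p_r+\theta z^r$ and $\Theta$ to $\Theta-\theta\mathsf A$. Hence it acts by
\begin{align*}
D&\mapsto D+\theta\mathsf B+\tfrac{\theta^2}2\mathsf A^2+\tfrac\theta2(\mathsf A'-\mathsf A),&\mathsf E&\mapsto\mathsf E+\theta\mathsf A,\\
\tbinom\Theta2&\mapsto\tbinom\Theta2-\theta\mathsf A\Theta+\tfrac{\theta^2}2\mathsf A^2-\tfrac\theta2(\mathsf A'-\mathsf A),&\mathsf B&\mapsto\mathsf B+\theta(\mathsf A'-\mathsf A),\\
\Theta\mathsf A&\mapsto\mathsf A\Theta+\mathsf A'-\theta\mathsf A^2 .
\end{align*}
Adding up, $T^{-1}\mathcal HT=\binom\Theta2+\widetilde D+\theta(1-\theta)\mathsf A'$. This is \eqref{eq Gamma}.

\emph{Step 2.} For $m\ge\kappa_1$, the Pieri rule reads
\begin{equation}\label{eq Pieri}
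\hh_mX_\kappa=\sum_{\eta\subset\kappa}T_\theta^{[\phi_{m'}]}(\eta,\kappa)\,X_{(m',\eta)},\qquad\phi_{m'}(c)=\frac{m'-c}{m'-c-1+\theta},
\end{equation}
where $m'=m+|\kappa|-|\eta|$. To see this, put $\zeta=(m',\eta)$ and $\mathsf b=(\ar+\theta+\theta\lgg)/(\ar+1+\theta\lgg)$, with $\mathsf b=1$ outside the diagram. The shape $\zeta/\kappa$ is a horizontal strip if and only if $\kappa/\eta$ is. In that case, by \cite[VI (6.24)]{Mac95}:
\begin{itemize}
\item the coefficient of $X_\zeta$ in $\hh_mX_\kappa$ is the product of $\mathsf b_\kappa/\mathsf b_\zeta$ over the boxes of the columns of $\zeta$ that miss $\zeta/\kappa$;
\item $T_\theta(\eta,\kappa)$ is the product of $\mathsf b_\kappa/\mathsf b_\eta$ over the boxes of the columns that meet $\kappa/\eta$.
\end{itemize}
These are the same columns. For each of them, the two products differ by the factor $\mathsf b_\zeta(1,j)^{-1}$. This factor equals $\phi_{m'}(c)$, where $c$ is the content of the box of $\kappa/\eta$ in column $j$. This proves \eqref{eq Pieri}.

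Apply \eqref{eq Gamma} to $X_\kappa$, expand by \eqref{eq Pieri}, and extract the terms with first row $m'=m+d$. With $s=m'-1+\theta$ and $G=T_\theta^{[\phi]}T_{-\theta}$, where $\phi(c)=\frac{s-c+1-\theta}{s-c}$, we get
\begin{equation}\label{eq G}
\Big(ds-\binom d2\Big)G_d+[D,G_d]=\theta(1-\theta)\sum_rr\,G_{d-r}\,p_r^\perp .
\end{equation}
Each entry of this identity is rational in $s$ and holds for all large $m'$. So it holds identically in $s$.

\emph{Step 3.} Restrict to the partitions contained in a rectangle with $k$ rows and $l$ columns. Let $\bar\eta$ be the complement of $\eta$, rotated by a half turn. In $k$ variables, the $P_\eta$ are orthogonal on the unit torus for the weight $\prod_{i<j}|x_i-x_j|^{2\theta}$, with squared norms $\mathsf n_\eta$. Moreover $P_{\bar\eta}(x)=(x_1\cdots x_k)^lP_\eta(x^{-1})$. Consequently the anti-automorphism
\[
O^*(\kappa,\eta)=\frac{\mathsf n_\kappa}{\mathsf n_\eta}\,O(\bar\eta,\bar\kappa)
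\]
fixes every $f^\perp$. It replaces the content $c$ of a removed box by $c_0-c$, where $c_0=l-1-\theta(k-1)$. Note also that $[D,\cdot\,]$ multiplies the entry $(\kappa,\eta)$ by $-\sum_{\square\in\eta/\kappa}c(\square)$.

Apply $*$ to \eqref{eq G} and put $s=c_0-N-\theta$. Then $G^*=T_{-\theta}T_\theta^{[f_N]}$, and
\begin{equation}\label{eq Gstar}
\Big(d(N+\theta)+\binom d2\Big)G^*_d+[D,G^*_d]+\theta(1-\theta)\sum_rr\,p_r^\perp G^*_{d-r}=0 .
\end{equation}
The rectangle is arbitrary, so this holds for all entries.

\emph{Step 4.} The component in the statement is $\sum_d\Gamma_{N+d}G^*_dX_\eta$. By \eqref{eq Gamma} and \eqref{eq Gstar}, it is an eigenvector of $D$ with the same eigenvalue as $X_\xi$. By \eqref{eq Pieri}, it equals $X_\xi$ plus a combination of the $X_{(N+|\eta|-|\kappa|,\kappa)}$ with $\kappa\subsetneq\eta$. These have strictly larger eigenvalues, so the combination is zero.
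\end{proof}

\subsection{Removing a row or a column}
Let $\cK\subset\Sigma$ be compact and $\theta\in\cK$. Constants may depend on $\cK$. Let $\xi\vdash n\geq1$ have a Durfee square of side $m$. We write $\cE(\xi)$ for a quantity that is $e^{O(m\sqrt n)}$ in general, and $e^{O(\sqrt n)}$ when $\theta$ is real.

\begin{lem}\label{lem T}
If $\kappa\subset\eta\subset\xi$ and $u=O(1)$, then $|[\hX_\kappa]\,T_u\hX_\eta|\le\cE(\xi)$.
\end{lem}

\begin{proof}
We first show that $|U_{\xi\mu}|\le\cE(\xi)$. For real $\theta$, orthogonality gives $|U_{\xi\mu}|\le1$. Now $U_{\xi\mu}^2$ is a rational function of $\theta$ that is bounded on $(0,\infty)$. So its poles, counted with multiplicity, are among the negative zeros $-x$ of $u_\xi v_\xi$. Each box gives at most two such $x$, both within a factor $2$ of $(\ar+1)/(\lgg+1)$.

Multiply $U_{\xi\mu}^2$ by the Blaschke factors $(\sqrt{-\theta}-\sqrt x)/(\sqrt{-\theta}+\sqrt x)$, and apply the maximum principle on $\mathbb C\setminus[0,\infty)$. For $\theta\in\cK$ this gives
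\[
\log|U_{\xi\mu}|\le C\sum_{\square\in\xi}\min\Big(\frac{\ar+1}{\lgg+1},\frac{\lgg+1}{\ar+1}\Big)^{1/2}.
\]
The Durfee square contributes at most $m^2$ to the sum. To its right, $\lgg+1\le m$, so row $i$ contributes at most $2\sqrt{m\xi_i}$. These rows contribute at most $2m\sqrt n$ in total. The boxes below the square are treated in the same way. This proves the bound, which then also holds for $U_{\kappa\mu}$ and $U_{\eta\mu}$.

The orthogonal matrix $U$ expresses $(\hX_\eta)$ in the basis $\theta^{-\ell(\mu)/2}z_\mu^{-1/2}p_\mu$. In that basis, consider the entry of $T_u$ that removes $r_i$ of the $m_i$ parts of $\mu$ equal to $i$, for each $i$. Its modulus is at most
\[
\prod_i\frac{\big(|u||\theta|^{-1/2}\sqrt{m_i/i}\,\big)^{r_i}}{r_i!}\le\exp\Big(C\sum_i\frac{\sqrt{im_i}}i\Big)=e^{O(\sqrt n)},
\]
by the Cauchy--Schwarz inequality. There are $e^{O(\sqrt n)}$ such entries to sum.
\end{proof}

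\begin{lem}\label{lem peel}
Let $\eta$ be obtained from $\xi$ by removing either its first row, in which case we set $\omega=1$, or its first column, in which case we set $\omega=|\theta|$. Then
\[
|\chi_\xi(\mu)|\le\cE(\xi)\max_{\kappa\subset\eta}\sum_S\omega^{-(\ell(\mu)-|S|)}|\chi_\kappa(\mu_S)|,
\]
where $S$ runs over the subsets of the parts of $\mu$ that form a partition $\mu_S$ of $|\kappa|$.
\end{lem}

\begin{proof}
For a row, use Proposition \ref{prop row} and the identity $\langle\hh f,p_\mu\rangle=\sum_S\langle f,p_{\mu_S}\rangle$, in which $S$ runs over all subsets. Passing from $X$ to $\hX$ introduces the square root of
\[
\prod_{\text{first row}}\frac{\ar+1+\theta\lgg}{\ar+\theta+\theta\lgg},
\]
which is at most $(2n)^{O(1)}$ in modulus. For $\square=(i,j)\in\eta$ we have $|f_N(c(\square))|\le1+C/(N-j+1+i)$. By \eqref{eq harmonic}, any product of these factors is at most $e^{O(\sqrt n)}$. So Lemma \ref{lem T} bounds the entries of $R_N$ in the basis $\hX$ by $\cE(\xi)$, and the claim follows.

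For a column, apply the row case to $\xi'$ at the parameter $1/\theta$, and use \eqref{eq dual}.
\end{proof}

\subsection{A Fomin--Lulov bound}
Assume now that $\rho:=|\theta|\le1$ on $\cK$. Define
\[
\Pi(\xi)=\prod_{(i,j)\in\xi}\max(j,\rho i),\qquad\Delta(\xi)=\frac{n!}{\Pi(\xi)} .
\]
The quantity $\Delta$ plays the role of the dimension. It is non-decreasing under inclusion of diagrams, since $\max(i,j)\le|\xi|$ for every box of $\xi$. In particular $\Delta\ge1$.

\begin{lem}\label{lem hook}
One has $|H_\xi|\le e^{O(m\sqrt n)}\,\Pi(\xi)$.
\end{lem}

\begin{proof}
We have $|H_\xi|\le\prod_\square(\ar+1+\rho\lgg)$, and we split the diagram into three regions.

To the right of the Durfee square, each factor is at most $\ar+m$. So the product over such boxes in one row is at most the product of their column indices.

Below the square, each factor is at most $m+\rho\lgg$. So the product over such boxes in one column is at most $\prod_i\rho i\,(1+m/(\rho i))$, where $i$ runs over their row indices. By \eqref{eq harmonic}, the total excess factor is $e^{O(m\sqrt n)}$.

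The hook lengths in the square add up to at most $2mn$, so their product is at most $(2n/m)^{m^2}$. The square contributes at least $(m/e)^{m^2}$ to $\Pi(\xi)$. The ratio $(2en/m^2)^{m^2}$ is $e^{O(m\sqrt n)}$.
\end{proof}

\begin{lem}\label{lem count}
Let $n_1+\dots+n_r=n$ with all $n_i\ge1$, and take a list of integers that are all at least $k$. The number of ways to distribute the list into $r$ groups, the $i$-th having sum at most $n_i$, is at most
\[
\Big(\binom n{n_1,\dots,n_r}\prod_ien_i\Big)^{1/k}.
\]
\end{lem}

\begin{proof}
Put $\zeta_i=(n_i/n)^{1/k}$. The product of $\sum_i\zeta_i^{x}$ over the members $x$ of the list is at most $1$. In its expansion, each admissible distribution contributes at least $\prod_i\zeta_i^{n_i}$. Conclude using $n!\ge(n/e)^n$ and $n_i!\le en_i(n_i/e)^{n_i}$.
\end{proof}

\begin{thm}\label{thm FL}
Fix $k\ge2$. Let $\xi,\mu\vdash n\ge1$, and let $s$ be the number of parts of $\mu$ less than $k$. Uniformly for $\theta\in\cK$:
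\begin{enumerate}
\item $|\chi_\xi(\mu)|\le C^n\,n^{s/2}\,\Delta(\xi)^{1/k}$.
\item For every $\eps\in(0,\frac12]$,
\[
|\chi_\xi(\mu)|\le C_\eps e^{\eps n}(n/\rho)^s\Delta(\xi)^{1/k+\eps}\qquad\text{and}\qquad|H_\xi|\le C_\eps e^{\eps n}\Pi(\xi)\Delta(\xi)^\eps .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Remove the first row of $\xi$ if $\xi_1\ge\rho\xi_1'$, and the first column otherwise. Let $N$ be the length of the removed line, and let $\eta$ and $\omega$ be as in Lemma \ref{lem peel}. Then $N\ge\sqrt{\rho n}$, and $\max(j,\rho i)\le\omega N$ for all boxes of $\xi$.

Let $\kappa\subset\eta$ and $n'=|\kappa|$. The removed line contributes at most $C\omega^NN!$ to $\Pi(\xi)$, and each box of $\eta/\kappa$ contributes at most $\omega N$. Shifting $\kappa$ by one step multiplies $\Pi(\kappa)$ by at most $e^{O(\sqrt n)}$, by \eqref{eq harmonic}. Hence $\Pi(\xi)\le e^{O(\sqrt n)}\omega^{n-n'}(n-n')!\,\Pi(\kappa)$, that is,
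\begin{equation}\label{eq Delta}
\omega^{-(n-n')}\binom n{n'}\Delta(\kappa)\le e^{O(\sqrt n)}\Delta(\xi).
\end{equation}

Let $\gamma\in[1/k,1]$. Suppose that $|\chi_\kappa(\pi)|\le\mathsf K\,x^{s(\pi)}\Delta(\kappa)^\gamma$ for all $\kappa\subset\eta$ and all $\pi\vdash|\kappa|$, where $s(\pi)$ is the number of parts of $\pi$ less than $k$. We insert this in Lemma \ref{lem peel}. The parts less than $k$ produce a factor at most $(x+1/\rho)^s$. The other parts can be distributed in at most $(e^2n^2\binom n{n'})^{1/k}$ ways, by Lemma \ref{lem count}. At most $(n-n')/k$ of them lie outside $S$. With \eqref{eq Delta}, we obtain
\begin{equation}\label{eq step}
|\chi_\xi(\mu)|\le\cE(\xi)\,\mathsf K\,(x+1/\rho)^s\,\Delta(\xi)^\gamma .
\end{equation}

(1) First let $\theta\in[1/2,1]$, so that $\cE(\xi)=e^{O(\sqrt n)}$. Since $N\ge\sqrt{n/2}$, inequality \eqref{eq step} proves by induction on $n$ that
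\[
|\chi_\xi(\mu)|\le e^{C_1n}(C_1\sqrt n)^s\Delta(\xi)^{1/k},
\]
provided $C_1$ is large. This gives (1) on $[1/2,1]$. As $\theta$ varies in $\cK\cup[1/2,1]$, both $|H_\xi|$ and $\Delta(\xi)$ change by a factor $e^{O(n)}$ at most. So Bernstein's inequality, applied to the polynomial $H_\xi\chi_\xi(\mu)$, extends (1) to $\cK$.

(2) Let $C_2$ be a large constant depending on $\eps$. If $\Delta(\xi)\ge e^{C_2n}$, both bounds follow from (1) and Lemma \ref{lem hook}. Otherwise $\Pi(\xi)\ge(ne^{-C_2-1})^n$. On the other hand $\Pi(\xi)\le N^n$, and $\Pi(\xi)\le n^{n-m^2}m^{m^2}\le n^{n-m^2/2}$. Therefore
\[
N\ge ne^{-C_2-1},\qquad m^2\le\frac{2(C_2+1)n}{\log n} .
\]
So $e^{O(m\sqrt n)}\le e^{\eps N}$ once $n$ exceeds a constant depending on $\eps$. The bound for $H_\xi$ then follows from Lemma \ref{lem hook}. The bound for $\chi_\xi(\mu)$ follows by induction from \eqref{eq step}, with $\mathsf K=C_\eps e^{\eps(n-N)}$, $x=(n-N)/\rho$ and $\gamma=1/k+\eps$. The finitely many smaller values of $n$ are absorbed in $C_\eps$, using (1).
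\end{proof}

\begin{proof}[Proof of Theorem \ref{thm far}]
Take $\cK=\{\theta\in\Sigma:\delta\le|\theta|\le1\}$. For a tuple $\bxi$ of $r$ partitions with sizes $n_i$, put
\[
\Delta(\bxi)=\frac{n!}{\prod_i\Pi(\xi^i)}=\binom n{n_1,\dots,n_r}\prod_i\Delta(\xi^i)\ \ge\ r! .
\]
Apply Theorem \ref{thm FL}(2) and Lemma \ref{lem count} to each of $\lambda,\mu,\nu$. Each small part has at most $r\le n$ possible destinations, and $en_i\le C_\eps e^{\eps n_i}$. For $\eps\le1/400$ we obtain
\[
|y(\bxi)|\le C_\eps^r\,e^{7\eps n}(n^2/\delta)^L\,\Delta(\bxi)^{\sigma-1+4\eps}\le C_\eps^r\,e^{7\eps n+o(n)}\,\Delta(\bxi)^{-1/80}.
\]

Number the boxes of $\xi^1,\xi^2,\dots$ from $1$ to $n$, row by row. The number given to a box $(i,j)$ is at least $\max(i,j)$. So for the tuples under consideration,
\[
\Delta(\bxi)\ge\prod_{(1-\beta)n<i\le n}\frac i{(1-\beta)n}\ge e^{\eps_0n}
\]
for $n$ large, where $\eps_0>0$ depends only on $\beta$.

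There are at most $e^{\eps n}(\sum_\xi e^{-\eps|\xi|})^r$ tuples of length $r$. So the sum to be estimated is at most
\[
e^{8\eps n+o(n)-\eps_0n/160}\sum_{r\ge1}(C'_\eps)^r\,r!^{-1/160}.
\]
The last series converges. Choosing $\eps$ small in terms of $\eps_0$ proves the theorem with $\eps_1=\eps_0/400$.
\end{proof}

\section{The contribution of a long row}\label{sec row}

This section proves Theorem \ref{thm row}. All constants in it are absolute.

\subsection{A formal series}
A telescoping product in each column gives $w_{(N,\eta)}=w_{[N]}\,w_\eta\prod_{\square\in\eta}e_N(c(\square))$, where
\[
e_N(c)=\frac{(N-c+\theta)^2(N-c-1+\theta)}{(N-c)^2(N-c-1+2\theta)} .
\]
Define
\begin{equation}\label{eq Psi}
\Psi=\sum_Kt^K\Psi_K(N)=Z^{-1}\cdot R_N^{\mathbf p}R_N^{\mathbf q}R_N^{\mathbf r}\,\cC^{\mathbf p}[e_N]\,Z ,
\end{equation}
where a superscript indicates the alphabet on which an operator acts.

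Let $\beta<1/20$. A tuple that contributes to $F^{\rm row}$ has exactly one member $(N,\eta)$ with $N=n-K$ and $K\le B$. Summing over the position of this member and over the other members produces $\sum_{r\geq1}(1-Z)^{r-1}=Z^{-1}$, as in Bender's method for divergent series \cite{Ben75}. So Proposition \ref{prop row} gives
\begin{equation}\label{eq Frow}
\frac{F^{\rm row}}W=\sum_{K\le B}\ \sum_{S\subset V}\langle\phi_K(1/n),\mm_S\rangle,
\end{equation}
where
\[
\phi_K(x)=x^K\prod_{a=0}^{K-1}\frac{1-(a+1-\theta)x}{(1-ax)^2}\cdot\Psi_K(x^{-1}-K).
\]
At $x=1/n$, the prefactor is $w_{[n-K]}/w_{[n]}$.

We have $\phi_0=1$. For $K\ge1$ and $\theta\in\Sigma$ with $|\theta|\le2$, the rational function $x^{-K}\phi_K(x)$ has no pole in $|x|\le1/(20K)$. We can therefore form the formal power series
\[
\Phi(x)=\sum_K\phi_K(x)=1+\sum_{j\ge1}\Phi_jx^j .
\]
The polynomial $\phi_K$ has degree at most $K$ in each alphabet, where $\deg p_i=i$. So the coefficients of $x^j$ in $\Phi$ and $\log\Phi$ have degree at most $j$ in each alphabet.

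\subsection{The logarithm of $\Phi$}
For a monomial $\mm$ in $\mathbf p,\mathbf q,\mathbf r$, let $\ell(\mm)$ be its number of factors. The next statement is an approximate factorization property, in the spirit of \cite{DF17}.

\begin{prop}\label{prop fact}
The coefficients of $[x^j]\phi_K$ are polynomials in $\theta$ of degree $O(j)$. Every monomial $x^j\mm$ of $\log\Phi$ satisfies $\ell(\mm)\le j+1$.
\end{prop}

\begin{proof}
Let $\cA_i$ be the space of possibly infinite $\mathbb Q[\theta]$-linear combinations of the operators $p_\pi\,\theta^{\ell(\pi')}p_{\pi'}^\perp$, where $\pi,\pi'$ are partitions with $|\pi|\le|\pi'|$ and $\ell(\pi)+\ell(\pi')\le i$. Normal ordering gives
\[
\cA_i\cA_j\subset\cA_{i+j},\qquad[\cA_i,\cA_j]\subset\theta\cA_{i+j-2}.
\]
Let $\mathsf P_k$ be the operator that multiplies $X_\eta$ by $\sum_{\square\in\eta}c(\square)^k$.

We use the theorem of Nazarov and Sklyanin \cite[Theorem 2]{NS13}, which reads as follows in our normalization. Let $\mathcal L$ be the matrix indexed by $i,j\ge0$ whose entries are $p_{j-i}$ for $j>i$, $(1-\theta)i$ for $j=i$, and $\theta p_{i-j}^\perp$ for $j<i$. Then
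\[
\sum_{m\ge0}u^{-m}(\mathcal L^m)_{00}=\cC\Big[\frac{(u-c)(u-c-1+\theta)}{(u-c-1)(u-c+\theta)}\Big].
\]
We have $(\mathcal L^m)_{00}\in\cA_m$. In the logarithm of the right-hand side, the coefficient of $u^{-k-2}$ is $(k+1)\theta\mathsf P_k$ plus a $\mathbb Q[\theta]$-combination of the $\theta\mathsf P_{k'}$ with $k'<k$. By induction,
\begin{equation}\label{eq NS}
\theta\mathsf P_k\in\cA_{k+2},\qquad\text{and so}\qquad[\mathsf P_k,\cA_j]\subset\cA_{j+k}.
\end{equation}
The same induction shows that the entries of $\theta\mathsf P_k$ in the power-sum basis have degree at most $k+2$ in $\theta$.

Put $s=1/N$. The coefficient of $s^i$ in $\log\cC[f_N]$ is a $\mathbb Q[\theta]$-combination of the $\mathsf P_k$ with $k<i$. The same is true of $\log\cC[e_N]$ with $\theta\mathsf P_k$ in place of $\mathsf P_k$, because $e_N=1$ at $\theta=0$. Also $T_\theta$ and $T_{-2\theta}$ are exponentials of elements of $\cA_1$. By \eqref{eq NS}, each of the operators $\cC[e_N]$, $T_\theta^{[f_N]}$ and $T_{-2\theta}$ therefore has the form $e^{\mathsf H}$ with
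\[
\mathsf H\in\sum_{i\ge0}s^i\cA_{i+1}.
\]
In each case $\mathsf H$ is either divisible by $s$ or strictly lowers the degree.

Let $\cO_e$ be the set of power series in $t,s,x$, with coefficients in $\mathbb Q[\theta][\mathbf p,\mathbf q,\mathbf r]$, all of whose monomials $t^Ks^ix^j\mm$ satisfy $\ell(\mm)\le K+i+j+e$. By Theorem \ref{thm known}(1) and \eqref{eq F}, we have $\theta\log Z\in\cO_2$.

Let $\psi\in\cO_1$ have no constant term. Conjugation by $Ze^\psi$ fixes $p_r$, and sends $\theta p_r^\perp$ to $\theta p_r^\perp+p_r^\perp(\theta\log Z+\theta\psi)$. Both of the resulting operators map $\cO_e$ to $\cO_{e+1}$. It follows that
\begin{equation}\label{eq flow}
(Ze^\psi)^{-1}\,\mathsf H\,(Ze^\psi)\in\cO_1 .
\end{equation}
Define $\psi_v$ by $e^{v\mathsf H}(Ze^\psi)=Ze^{\psi_v}$. Then $\partial_v\psi_v$ is the left-hand side of \eqref{eq flow} with $\psi_v$ in place of $\psi$. By induction, every coefficient of $\psi_v$ as a series in $v$ lies in $\cO_1$. For a fixed monomial in $t$ and $s$, the dependence on $v$ is polynomial, so we may set $v=1$. Applying this to the operators in \eqref{eq Psi} one after another gives $\log\Psi\in\cO_1$.

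We obtain $\Phi$ from $\Psi$ by the linear map
\[
t^Ks^i\mapsto x^{K+i}(1-Kx)^{-i}\prod_{a<K}\frac{1-(a+1-\theta)x}{(1-ax)^2}=x^{K+i}\exp\sum_{m\ge1}x^m\mathsf Q_m(K,i).
\]
Here $\mathsf Q_m$ is a polynomial over $\mathbb Q[\theta]$ of total degree at most $m+1$ in $(K,i)$. So $\Phi$ is $e^{\mathsf H}\Psi$ evaluated at $t=s=x$, where now $\mathsf H=\sum_mx^m\mathsf Q_m(t\partial_t,s\partial_s)$. For $\psi\in\cO_1$, the conjugates of $t\partial_t$ and $s\partial_s$ by $e^\psi$ map $\cO_e$ to $\cO_{e+1}$. Hence \eqref{eq flow} holds for this $\mathsf H$ with $Z$ replaced by $1$. The same argument gives $\log\Phi\in\cO_1$.

Since $\Psi$ has coefficients in $\mathbb Q[\theta]$, so does every $[x^j]\phi_K$. It remains to bound the degrees in $\theta$. The coefficient $[t^K]Z^{\pm1}$ has degree $O(K)$, by Theorem \ref{thm known}(1). So do the entries of $T_\theta$ and $T_{-2\theta}$ on polynomials of degree at most $K$. The coefficients of $s^i$ in $\cC[e_N]$ and $\cC[f_N]^{\pm1}$ have entries of degree $O(i)$, and the coefficient of $x^m$ in the linear map above has degree at most $m$. Altogether the degree of $[x^j]\phi_K$ is $O(j)$.
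\end{proof}

\subsection{Growth of the coefficients}
Call \emph{small} the variables $p_i$ with $i<k_1$, $q_i$ with $i<k_2$, and $r_i$ with $i<k_3$. Let $s_0$ and $s_1$ be the numbers of small and of other factors of a monomial $\mm$, and put
\[
\|\mm\|=s_1+\frac{s_0}2=\frac{\ell(\mm)+s_1}2 .
\]
If $\mm$ has degree at most $j$ in each alphabet, then $s_1\le\sigma j$ and $\|\mm\|\le3j$. Moreover
\begin{equation}\label{eq z}
C^{-j}j^{\ell(\mm)}\le\langle\mm,\mm\rangle\le j^{\ell(\mm)}.
\end{equation}
The lower bound comes from $z_\pi\ge2^{-|\pi|}\ell(\pi)!$ and $l!\ge e^{-j}j^l$.

Let $\cG$ be the class of series $f=f_0+\sum_{j\ge1}f_jt^j$ such that $f_0\in\{0,1\}$, each $f_j$ has degree at most $j$ in each alphabet, and
\[
|[\mm]f_j|\le C^jj^{\,j-\|\mm\|}\qquad(j\ge1).
\]
By \eqref{eq z}, the last condition is equivalent to $|\langle f_j,\mm\rangle|\le C^jj^{\,j+s_0/2}$, for another constant $C$. In what follows, the constants are uniform in all parameters.

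\begin{lem}\label{lem G}
The class $\cG$ is closed under products. If $f\in\cG$, $f_0=1$, and every monomial $t^j\mm$ of $\log f$ satisfies $\|\mm\|\le j$, then $f^{-1}$ and $\log f$ belong to $\cG$.
\end{lem}

\begin{proof}
There are at most $C^j$ sequences of monomials $t^{j_i}\mm_i$ with all $j_i\geq1$, $\sum_i j_i=j$, and $\mm_i$ of degree at most $j_i$ in each alphabet. So it suffices to bound $\prod_i(j_i/j)^{j_i-\|\mm_i\|}$ by $C^j$. For two factors, this product is at most $\prod_i(j/j_i)^{2j_i}\le4^j$. Under the second hypothesis, the monomials of $f$ also satisfy $\|\mm\|\le j$. The product is then at most $1$ for any number of factors, and we expand $f^{-1}$ and $\log f$ in powers of $f-1$.
\end{proof}

\begin{prop}\label{prop growth}
For $|\theta|\le2$ and $j\ge K\ge1$,
\begin{align}
|\langle[x^j]\phi_K,\mm\rangle|&\le C^jK^{\,j+s_0/2},\label{eq phi}\\
|\langle[x^j]\log\Phi,\mm\rangle|&\le C^jj^{\,j+s_0/2}.\label{eq logPhi}
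\end{align}
\end{prop}

\begin{proof}
First let $\theta\in[1/2,1]$. Theorem \ref{thm FL}(1) and Lemma \ref{lem hook} give
\[
|\langle[t^K]Z,\mm\rangle|\le C^KK^{s_0/2}\sum_{\eta\vdash K}\Pi(\eta)\Delta(\eta)^\sigma\le(C')^KK^{K+s_0/2}.
\]
So $Z\in\cG$. The same bound holds for the coefficient of $t^K$ in $R_N^{\mathbf p}R_N^{\mathbf q}R_N^{\mathbf r}\cC^{\mathbf p}[e_N]Z$, for all complex $N$ with $|N|\ge19K$. Indeed, $e_N$ and $f_N$ are then bounded at the relevant contents. By Lemma \ref{lem T}, $R_N\hX_\eta$ is thus a combination of the $\hX_\kappa$, $\kappa\subset\eta$, with coefficients at most $C^K$. Finally $\Delta(\kappa)\le\Delta(\eta)$.

Next we show that $Z^{-1}\in\cG$. A monomial $t^K\mm$ of $\log Z$ has $\ell(\mm)\le K+2$, so $\|\mm\|\le K+1-K/84$. Let $Y$ be the sum of the finitely many terms of $\log Z$ with $K<84$. Take $|t|=1/j$, the small variables of modulus $\sqrt j$, and the other variables of modulus $j$. Then $|Y|=O(j)$, so $e^{\pm Y}\in\cG$ by Cauchy's inequality. Lemma \ref{lem G} now applies to $Ze^{-Y}$, and gives $Z^{-1}=e^{-Y}(Ze^{-Y})^{-1}\in\cG$.

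By the product rule of Lemma \ref{lem G}, we get $|\langle\Psi_K(N),\mm\rangle|\le C^KK^{K+s_0/2}$ for $|N|\ge19K$. Cauchy's inequality on the circle $|x|=1/(20K)$ gives \eqref{eq phi} for $\theta\in[1/2,1]$. Proposition \ref{prop fact} and Bernstein's inequality extend it to $|\theta|\le2$.

Summing \eqref{eq phi} over $K\le j$ shows that $\Phi\in\cG$. A monomial $x^j\mm$ of $\log\Phi$ has $\ell(\mm)\le j+1$ by Proposition \ref{prop fact}. It also has $s_1\le j-1$, since $s_1\le\sigma j<j$. Hence $\|\mm\|\le j$, and Lemma \ref{lem G} gives \eqref{eq logPhi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm row}}
Define
\[
A=\sum_{j\le B}n^{-j}\sum_{S\subset V}\langle\Phi_j,\mm_S\rangle,
\]
with $\Phi_0=1$. By Proposition \ref{prop fact}, this is a polynomial in $\theta$ of degree $O(n)$.

\emph{Comparison with $F^{\rm row}$.} Expand each $\phi_K$ in \eqref{eq Frow} as a Taylor series. The difference $F^{\rm row}/W-A$ consists of the terms with $K\le B<j$. A subset $S$ that contributes has at most $\sigma B$ parts that are not small. So there are at most $2^L(e(n/B)^\sigma)^B$ such subsets. By \eqref{eq phi}, for $\beta$ small,
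\[
\Big|\frac{F^{\rm row}}W-A\Big|\le n\,2^Ln^{L/2}\big(e(n/B)^\sigma\big)^B\sum_{j>B}(C\beta)^j\le e^{o(n)}(C'\beta^{1/42})^B .
\]
This is exponentially small if $\beta$ is a small enough absolute constant.

\emph{The connected weights are small.} For $S\subset V$, put
\[
\mathsf w(S)=\sum_{1\le j\le B}x^j\langle[x^j]\log\Phi,\mm_S\rangle .
\]
We claim that, for $\beta$ small and uniformly for $|\theta|\le2$ and $|x|\le2/n$,
\begin{equation}\label{eq KP}
\mathsf w(\emptyset)=o(1),\qquad\epsilon_n:=\max_{v\in V}\sum_{S\ni v}2^{|S|}|\mathsf w(S)|=o(1).
\end{equation}
The first estimate follows from $|\mathsf w(\emptyset)|\le\sum_{j\le B}(Cj/n)^j$.

For the second, fix $v$ and $j$. Let $S\setminus\{v\}$ contain $s_0$ small parts and $s_1$ other parts. Only the cases with $s_0+s_1\le j$ (Proposition \ref{prop fact}), $s_1\le\sigma j$ and $s_0\le L$ contribute. There are at most $L^{s_0}n^{s_1}/(s_0!\,s_1!)$ such sets. Put $\upsilon=L^{3/2}/n$, which tends to $0$ by \eqref{eq seq}. We use \eqref{eq logPhi}, the bound $1/s!\le e^jj^{-s}$, and the bound $(j/L)^{s_0/2}\le(j/s_0)^{s_0/2}\le e^j$ for $s_0\geq1$. These sets then contribute at most
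\[
C^j\Big(\frac L{\sqrt j}\Big)^{s_0}\Big(\frac jn\Big)^{j-s_1}\le(C')^j\,\upsilon^{s_0}\Big(\frac jn\Big)^{j-s_0-s_1}\le(C')^j\max\Big(\upsilon,\frac jn\Big)^{j/42}.
\]
There are at most $(j+1)^2$ pairs $(s_0,s_1)$. If $C'\beta^{1/42}\le1/2$, the sum over $j\le B$ tends to $0$ by dominated convergence. This proves \eqref{eq KP}, and we now fix $\beta$.

\emph{The function $\Xi$.} For $V'\subset V$, let $\Xi_{V'}$ be the sum of $\prod_i\mathsf w(S_i)$ over all unordered families of disjoint non-empty subsets $S_i$ of $V'$. Put $\Xi(x)=e^{\mathsf w(\emptyset)}\Xi_V$.

The functional $\langle\cdot,\mm_S\rangle$ applies one derivative for each element of $S$ and then evaluates at $0$. So the exponential formula gives
\[
\Xi(x)\equiv\sum_{S\subset V}\langle\Phi(x),\mm_S\rangle\pmod{x^{B+1}}.
\]
Thus $A$ is the Taylor polynomial of degree $B$ of $\Xi(x)$, evaluated at $x=1/n$. On the circle $|x|=2/n$, \eqref{eq KP} gives $|\Xi(x)|\le\exp\sum_S|\mathsf w(S)|=e^{o(n)}$. Hence
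\[
|A-\Xi(1/n)|\le e^{o(n)}2^{-B}.
\]
We take $\Xi(1/n)$ as the function $\Xi$ of the theorem. It is entire in $\theta$.

\emph{Non-vanishing.} We follow Dobrushin's induction \cite{Dob96}. For $v\in V'$,
\[
\Xi_{V'}=\Xi_{V'\setminus\{v\}}+\sum_{v\in S\subset V'}\mathsf w(S)\,\Xi_{V'\setminus S}.
\]
Assume $\epsilon_n\le1/2$. We show by induction on $|V'|$ that $|\Xi_{V'}/\Xi_{V'\setminus\{v\}}-1|\le\epsilon_n$. The induction hypothesis gives $|\Xi_{V'\setminus S}/\Xi_{V'\setminus\{v\}}|\le2^{|S|-1}$, and then the claim follows from \eqref{eq KP}.

So $\Xi_V$ is a product of at most $2n$ factors, each within $\epsilon_n$ of $1$. Therefore $\log|\Xi|=o(n)$, and $\Xi>0$ for real $\theta$. This completes the proof of Theorem \ref{thm row}, and with it that of Theorem \ref{thm main}.\qed

\section{Some consequences of the main result}\label{sec conseq}

\subsection{The Matching-Jack conjecture}
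The passage from $h$ to $c$ is by exponentiation, as in \cite{Moz26}.

\begin{proof}[Proof of Theorem \ref{thm MJ}]
The definitions give
\[
c^\lambda_{\mu,\nu}=z_\lambda\sum_{r=1}^{\ell(\lambda)}\frac{(1+b)^{\ell(\lambda)-r}}{r!}\sum\ \prod_{i=1}^r\frac{h^{\lambda^i}_{\mu^i,\nu^i}}{|\lambda^i|}.
\]
The inner sum runs over sequences of $r$ triples with $|\lambda^i|=|\mu^i|=|\nu^i|\ge1$, whose unions are $\lambda$, $\mu$ and $\nu$. Each of these triples has defect at most $L$. By hypothesis, its size is at least $C_0(1+L)^{3/2}$. So Theorem \ref{thm main} applies to every factor, and $c^\lambda_{\mu,\nu}$ has non-negative coefficients. They are integers by Theorem \ref{thm known}(2).
\end{proof}

Goulden and Jackson \cite{GJ96} showed that $c^\lambda_{\mu,\nu}(1)$ counts a set of matchings, and that $c^\lambda_{\mu,\nu}(0)$ counts the bipartite ones among them. So for the triples of Theorem \ref{thm MJ}, the polynomial $c^\lambda_{\mu,\nu}$ is the generating function of a statistic on these matchings that vanishes exactly on the bipartite ones. Our proof does not provide a natural statistic.

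\subsection{Almost all triples}

\begin{cor}\label{cor almost}
\leavevmode
\begin{enumerate}
\item There is $\eps>0$ such that the $b$-conjecture holds for all but a proportion $O(e^{-\eps n^{1/6}})$ of the triples of partitions of $n$.
\item The $b$-conjecture holds for all but finitely many triples in each of the following classes: hyperbolic triples, triples of partitions into distinct parts, and triples with a given total number of parts.
\item Fix $l_1,l_2,l_3\geq1$. The Matching-Jack conjecture holds for all but a proportion $O(n^{-3})$ of the triples of partitions of $n$ with lengths $l_1,l_2,l_3$.
\end{enumerate}
\end{cor}

\begin{proof}
Taking $(k_1,k_2,k_3)=(3,3,4)$ bounds $L$ by a sum of seven multiplicities of parts.

(1) Let $\mathrm p(n)$ be the number of partitions of $n$. The proportion of them in which a given part occurs at least $r$ times is at most $\mathrm p(n-r)/\mathrm p(n)$. For $r$ of order $n^{2/3}$, this is $O(e^{-\eps n^{1/6}})$ by the Hardy--Ramanujan formula. Now apply Theorem \ref{thm main}.

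(2) In each class, $L$ is bounded.

(3) Here $L$ is bounded. Among the partitions of $n$ of a fixed length, the proportion whose smallest part is below a given constant is $O(1/n)$. Theorem \ref{thm MJ} applies unless this happens for all three partitions.
\end{proof}

\end{document}
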